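\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,slashed}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\slashed{D}}
\newcommand{\snabla}{\slashed{\nabla}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\dv}{\dd\mathrm{vol}_g}
\newcommand{\Ab}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Spect}{Spect}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title[Super sinh-Gordon equations by minimization]
{Least-action solutions for super sinh-Gordon equations\\ on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jevnikar, Malchiodi and Wu on the existence
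of nontrivial solutions to the super sinh-Gordon system on compact surfaces. After
a Birman--Schwinger substitution, a solution is found by minimizing a coercive
functional under one weakly closed constraint. No Palais--Smale analysis or linking
is needed, and the solution has least action. The same setting also yields
infinitely many geometrically distinct solutions.
\end{abstract}

\maketitle

{\footnotesize
\emph{Keywords}: super sinh-Gordon equations, Birman--Schwinger principle, direct
method, multiplicity results.

\medskip

\emph{2020 MSC}: 58J05, 35A01, 58E05, 81Q60.}

\section{Introduction}

The super sinh-Gordon model is a two-dimensional supersymmetric field theory. It
couples a scalar field to a spinor through the superpotential
$W(v)=8\pi\mu\cosh(bv)$, where $\mu,b>0$. After a rescaling of the fields, for which
we refer to~\cite{JMW}, the only parameter left is
\[
 \rho=2\pi\mu b^2>0 .
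\]
Throughout the paper $M$ is a closed connected Riemann surface with a smooth metric
$g$ and a fixed spin structure. We write $K(g)$ for the Gauss curvature, $\Sigma M$
for the spinor bundle and $\D$ for the Dirac operator. The action of the model,
defined on $H^1(M)\times H^{1/2}(\Sigma M)$, is
\[
 J_\rho(u,\psi)=\int_M\Big(|\nabla u|^2+4\rho^2\sinh(u)^2
 +8\Ab{\D\psi-\rho\cosh(u)\psi,\psi}\Big)\dv ,
\]
and its critical points are the weak solutions of
\begin{equation}\label{eq:SShG}\tag{SShG}
 \begin{cases}
  \Delta u=2\rho^2\sinh(2u)-4\rho\sinh(u)|\psi|^2,\\
  \D\psi=\rho\cosh(u)\psi .
 \end{cases}
\end{equation}
If $\rho$ is an eigenvalue of $\D$, one gets nonzero solutions by pairing $u=0$ with
an eigenspinor. For all other values of $\rho$, existence was established by
Jevnikar, Malchiodi and Wu~\cite[Theorem~1.1]{JMW}. Our purpose is to give a simpler
proof of their theorem, which we state in a slightly stronger form.

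\begin{thm}\label{thm:main}
Let $\rho>0$ and $\rho\notin\Spect(\D)$. Then \eqref{eq:SShG} has a smooth nonzero
solution, which has the least action among all nonzero solutions. If
$K(g)\le c<0$, or more generally if $\chi(M)\ne0$ and $K(g)\le\rho^2$, then the
component $u$ of every nonzero solution is nonconstant.
\end{thm}

The additions to~\cite{JMW} are the least-action property and the weaker curvature
condition. The positivity of $\rho$ is part of the setting of~\cite{JMW} and cannot
be dropped. Indeed, testing the first equation against $u$ shows that $u\equiv0$ if
$\rho<0$, and that $u$ is constant if $\rho=0$; off the spectrum, $\psi\equiv0$
follows in both cases.

\medskip

The obstacle to a variational treatment is that $J_\rho$ is strongly indefinite.
In~\cite{JMW} the functional is restricted to a Nehari manifold of infinite
codimension, and Palais--Smale sequences are bounded by estimating each spectral
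component of the spinor. A mountain pass or a linking construction is then applied,
depending on $\rho$ and on $\ker\D$. That scheme goes back to~\cite{JMW0} and was
also used for a super Toda system in~\cite{JW}. For super Liouville equations, see
further~\cite{HZ} on least-energy solutions on the sphere, and~\cite{QW} on the
continuity of weighted Dirac eigenvalues.

We proceed differently. The second equation in \eqref{eq:SShG} can be written as
\[
 (\D-\rho)\psi=f(u)^2\psi,\qquad f(t)\coloneqq\sqrt{2\rho}\,\sinh(t/2),
\]
so it says that $\phi=f(u)\psi$ is fixed by the compact symmetric operator
$f(u)(\D-\rho)^{-1}f(u)$. We minimize the scalar part of the action over those $u$
for which this operator has an eigenvalue at least $1$. The quantity to be minimized
controls $u$, and $\phi$ can be normalized in $L^2$, so no a priori estimate has to
be proved. The Lagrange multiplier is then absorbed by rescaling $\psi$. The argument
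is the same for all $\rho\notin\Spect(\D)$, with or without harmonic spinors.

The substitution $\phi=f(u)\psi$ is the classical Birman--Schwinger
principle~\cite{Birman,Schwinger}, and the idea of solving a nonlinear Dirac equation
by optimizing an eigenvalue is not new either. The closest work in method is that of
Dolbeault, Gontier, Pizzichillo and Van Den Bosch~\cite{DGPV}. They minimize the
$L^p(\R^d)$ norm of a potential whose Birman--Schwinger operator has largest
eigenvalue $1$, and obtain a Dirac equation with a power nonlinearity. Related ideas
appear in the minimization of Dirac eigenvalues in a conformal
class~\cite{Ammann,KMP,Martynyuk} and in dual variational methods, see
e.g.~\cite{EW}. What we add is the observation that the coupled system
\eqref{eq:SShG} is itself a problem of this type.

For the nonconstancy of $u$, the proof in~\cite{JMW} combines Friedrich's spinor
representation of surfaces~\cite{Friedrich} with Efimov's theorem. We need only a
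local computation from~\cite{Friedrich}, reproduced below, and the Poincar\'e--Hopf
theorem.

\medskip

Two geometrically distinct nonzero solutions are obtained in~\cite[Theorem~1.2]{JMW},
and the closing remark of that paper asks whether there are infinitely many. Our
setting gives a positive answer with little extra work.

\begin{thm}\label{thm:mult}
Let $\rho>0$ and $\rho\notin\Spect(\D)$. Then \eqref{eq:SShG} has smooth solutions
$(u_n,\psi_n)$ with $J_\rho(u_n,\psi_n)\to+\infty$. In particular, it has infinitely
many geometrically distinct solutions.
\end{thm}

Here solutions are called geometrically distinct if they are not related by
$u\mapsto-u$ and the quaternionic action on spinors. These symmetries preserve
$J_\rho$.

\medskip

Section~\ref{sec:prelim} collects standard facts and treats eigenspinors of constant
length. The constraint is introduced in Section~\ref{sec:setting}, and
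Theorem~\ref{thm:main} is proved in Section~\ref{sec:min}. Section~\ref{sec:mult}
contains the proof of Theorem~\ref{thm:mult} and is not needed for
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $\rho>0$ and $\rho\notin\Spect(\D)$. Our references are~\cite{LM} for
spin geometry and~\cite{Aubin} for Sobolev inequalities. We regard $\Sigma M$ as a
real vector bundle of rank four, with inner product $\Ab{\cdot,\cdot}$ and spin
connection $\snabla$. Clifford multiplication by a vector is skew-symmetric and
satisfies $X\cdot X\cdot\psi=-|X|^2\psi$. In a local orthonormal frame
$\D=\sum_i e_i\cdot\snabla_{e_i}$, and the Lichnerowicz formula reads
$\D^2=\snabla^*\snabla+K(g)/2$. The spectrum of $\D$ is discrete and unbounded in both
directions, and $L^2(\Sigma M)$ has an orthonormal basis of eigenspinors.

Since $(1+|\lambda|)/|\lambda-\rho|$ is bounded for $\lambda\in\Spect(\D)$, the
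operator $\D-\rho\colon H^{1/2}(\Sigma M)\to H^{-1/2}(\Sigma M)$ has a bounded
symmetric inverse. The embedding $H^{1/2}\subset L^3$ is compact, and by duality
$L^{3/2}\subset H^{-1/2}$. Hence
\begin{equation}\label{eq:R}
 R\coloneqq(\D-\rho)^{-1}\colon L^{3/2}(\Sigma M)\to L^3(\Sigma M)
 \quad\text{is compact and symmetric,}
\end{equation}
and it takes values in $H^{1/2}(\Sigma M)$.

For scalar functions we use the compact embeddings $H^1(M)\subset L^p(M)$,
$1\le p<\infty$, and the Moser--Trudinger inequality
$\int_M e^u\dv\le C\exp(C\|u\|_{H^1}^2)$. They have the following well-known
consequence.

\begin{lemma}\label{lem:exp}
For $a\in\R$ and $1\le p<\infty$, the map $u\mapsto e^{au}$ is smooth from $H^1(M)$
to $L^p(M)$, and it sends weakly convergent sequences to strongly convergent ones.
\end{lemma}

\begin{proof}
By Taylor's formula and the inequalities of H\"older and Moser--Trudinger, for $u,v$
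in a bounded subset of $H^1(M)$ and any $k\ge0$ we have
\[
 \Big\|e^{a(u+v)}-e^{au}\sum_{j=0}^k\frac{(av)^j}{j!}\Big\|_{L^p}
 \le\big\|\,|av|^{k+1}e^{|au|+|av|}\big\|_{L^p}
 \le C_k\|v\|_{L^{2p(k+1)}}^{k+1}.
\]
The case $k=0$ and the compact embedding give the second claim. In particular the
coefficients of the expansion depend continuously on $u$, and the first claim
follows.
\end{proof}

Weak solutions of \eqref{eq:SShG} are smooth. Indeed, $\cosh(u)\psi\in L^2$ by
Lemma~\ref{lem:exp}, so $\psi\in H^1$. Both right-hand sides then belong to every
$L^p$, $p<\infty$, so $(u,\psi)\in W^{2,p}\times W^{1,p}$, and Schauder estimates do
the rest.

We close this section with the geometric ingredient. The computation of $A$ below is
due to Friedrich~\cite[Section~3]{Friedrich}. The last step is the classical argument
for the existence of umbilic points, cf.~\cite{Hopf}.

\begin{lemma}\label{lem:length}
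Suppose that $\chi(M)\ne0$, and that $\D\psi=\lambda\psi$ with $\lambda\in\R$ and
$|\psi|\equiv1$. Then $K(g)=\lambda^2$ at some point of $M$.
\end{lemma}

\begin{proof}
Define a bilinear form on $TM$ by $A(X,Y)=\Ab{\snabla_X\psi,Y\cdot\psi}$. If
$(e_1,e_2)$ is a local orthonormal frame of $TM$, then
$\psi,\ e_1\cdot\psi,\ e_2\cdot\psi,\ e_1\cdot e_2\cdot\psi$ is an orthonormal frame
of $\Sigma M$. As $\snabla_{e_i}\psi\perp\psi$, we can write
$\snabla_{e_i}\psi=\sum_jA_{ij}\,e_j\cdot\psi+a_i\,e_1\cdot e_2\cdot\psi$. Thus
\[
 \lambda\psi=\D\psi=-(\tr A)\psi+(a_2e_1-a_1e_2)\cdot\psi
 +(A_{12}-A_{21})\,e_1\cdot e_2\cdot\psi .
\]
It follows that $a_1=a_2=0$, that $A$ is symmetric, and that $\tr A=-\lambda$. By the
Lichnerowicz formula,
\[
 0=\tfrac12\Delta|\psi|^2=|\snabla\psi|^2-\Ab{\snabla^*\snabla\psi,\psi}
 =|A|^2-\lambda^2+\tfrac12K(g).
\]
The eigenvalues $\mu_1\le\mu_2$ of $A$ therefore satisfy
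$(\mu_2-\mu_1)^2=2|A|^2-(\tr A)^2=\lambda^2-K(g)$. If this never vanished, the
eigenspaces of $\mu_2$ would form a line field on $M$. A double cover of $M$ would
then carry a nowhere vanishing vector field, and the Poincar\'e--Hopf theorem would
give $\chi(M)=0$.
\end{proof}

\section{A variational setting}\label{sec:setting}

Recall that $f(t)=\sqrt{2\rho}\,\sinh(t/2)$, so that
\[
 f(t)^2=\rho\cosh(t)-\rho,\qquad 2f(t)f'(t)=\rho\sinh(t).
\]
On the Hilbert space $\cH\coloneqq H^1(M)\times L^2(\Sigma M)$ we consider the
functionals
\begin{align*}
 E(u)&\coloneqq\int_M\big(|\nabla u|^2+4\rho^2\sinh(u)^2\big)\dv,\\
 Q(u,\phi)&\coloneqq\int_M\Ab{R(f(u)\phi),f(u)\phi}\dv,
 \qquad F(u,\phi)\coloneqq Q(u,\phi)-\|\phi\|_{L^2}^2 .
\end{align*}
Here $E$ is viewed as a function on $\cH$ which does not depend on $\phi$. Since
$|\sinh t|\ge|t|$, there is $c_\rho>0$ such that
\begin{equation}\label{eq:coercive}
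 E(u)\ge c_\rho\|u\|_{H^1}^2,\qquad \dd E(u)[u]\ge c_\rho\|u\|_{H^1}^2 .
\end{equation}
In this notation, \eqref{eq:SShG} becomes
\begin{equation}\label{eq:weak}
 \dd E(u)[v]=8\rho\int_M\sinh(u)|\psi|^2v\dv\quad\forall v\in H^1(M),
 \qquad \psi=R(f(u)^2\psi),
\end{equation}
and every solution satisfies $J_\rho(u,\psi)=E(u)$.

\begin{lemma}\label{lem:cont}
The functionals $E$, $Q$ and $F$ are smooth. If
$(u_n,\phi_n)\rightharpoonup(u,\phi)$ in $\cH$, then
\[
 E(u)\le\liminf_n E(u_n),\qquad
 R(f(u_n)\phi_n)\to R(f(u)\phi)\ \text{ in }L^3,\qquad
 Q(u_n,\phi_n)\to Q(u,\phi).
\]
\end{lemma}

\begin{proof}
Smoothness and the claim on $E$ follow from Lemma~\ref{lem:exp}, \eqref{eq:R} and the
boundedness of the product $L^6\times L^2\to L^{3/2}$. Moreover $f(u_n)\to f(u)$ in
$L^6$, so $f(u_n)\phi_n\rightharpoonup f(u)\phi$ in $L^{3/2}$. The compactness of $R$
gives the other two claims.
\end{proof}

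Writing $\psi\coloneqq R(f(u)\phi)$ and using the symmetry of $R$, we find
\begin{equation}\label{eq:dF}
 \dd F(u,\phi)[v,\eta]=2\int_Mf'(u)\Ab{\psi,\phi}v\dv
 +2\int_M\Ab{f(u)\psi-\phi,\eta}\dv .
\end{equation}
If $f(u)\psi=\phi\ne0$, this reduces to
\begin{equation}\label{eq:dF2}
 \dd F(u,\phi)[v,\eta]=\rho\int_M\sinh(u)|\psi|^2v\dv,
 \qquad\text{and hence}\qquad \dd F(u,\phi)[u,0]>0 .
\end{equation}
The inequality is strict because $u\psi\not\equiv0$ and $t\sinh t>0$ for $t\neq0$.

\begin{lemma}\label{lem:natural}
Let $(u,\phi)\in\cH$ with $u\ne0$ and $\phi\ne0$, and put $\psi=R(f(u)\phi)$. If
$\dd E(u)$ and $\dd F(u,\phi)$ are linearly dependent in $\cH^*$, then $(u,s\psi)$
solves \eqref{eq:SShG} for some $s>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive} we have $\dd E(u)[u]>0$, so $\dd F(u,\phi)=\kappa\dd E(u)$ for
some $\kappa\in\R$. Since $E$ does not depend on $\phi$, formula \eqref{eq:dF} gives
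$f(u)\psi=\phi$. Hence $\psi=R(f(u)^2\psi)$, and \eqref{eq:dF2} yields
\[
 \kappa\dd E(u)[v]=\rho\int_M\sinh(u)|\psi|^2v\dv\qquad\forall v\in H^1(M).
\]
Taking $v=u$ shows that $\kappa>0$. Thus $(u,\psi/\sqrt{8\kappa})$ satisfies
\eqref{eq:weak}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Least-action solutions}\label{sec:min}

\subsection{Existence}
We minimize $E$ on the set
\[
 \cA\coloneqq\{(u,\phi)\in\cH\mid \phi\ne0,\ F(u,\phi)\ge0\}.
\]
This set is not empty. Indeed, if $\Psi$ is an eigenspinor with eigenvalue
$\lambda>\rho$ and $t$ is a constant with $f(t)^2=\lambda-\rho$, then $F(t,\Psi)=0$.

Let $(u_n,\phi_n)\in\cA$ be a minimizing sequence. Since $F$ is quadratic in $\phi$,
we may assume that $\|\phi_n\|_{L^2}=1$, and then $Q(u_n,\phi_n)\ge1$. By
\eqref{eq:coercive}, a subsequence converges weakly in $\cH$ to some $(u,\phi)$.
Lemma~\ref{lem:cont} gives
\[
 E(u)\le\inf_{\cA}E,\qquad Q(u,\phi)\ge1\ge\|\phi\|_{L^2}^2 .
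\]
As $Q$ vanishes when $u=0$ or $\phi=0$, both $u$ and $\phi$ are nonzero. So
$(u,\phi)$ belongs to $\cA$ and is a minimizer.

If $\dd E(u)$ and $\dd F(u,\phi)$ were linearly independent, there would be a
direction in $\cH$ on which the first is negative and the second is positive. A small
step in this direction would stay in $\cA$ and decrease $E$, which is impossible.
Hence Lemma~\ref{lem:natural} applies, and it gives a nonzero solution of
\eqref{eq:SShG} with action $E(u)=\min_{\cA}E$.

\subsection{Minimality and nonconstancy}
Now let $(u,\psi)$ be any nonzero solution. By \eqref{eq:weak} and
\eqref{eq:coercive}, $\psi=0$ would force $u=0$, so $\psi\ne0$. Put $\phi=f(u)\psi$.
Then $R(f(u)\phi)=\psi$, which shows that $u\ne0$, $\phi\ne0$ and $F(u,\phi)=0$.
Therefore $J_\rho(u,\psi)=E(u)\ge\min_{\cA}E$, and the solution found above has least
action.

Finally, assume that $\chi(M)\ne0$ and $K(g)\le\rho^2$. By the Gauss--Bonnet theorem,
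this holds whenever $K(g)\le c<0$. If $u$ were constant, then $\sinh(u)\ne0$, and
\eqref{eq:SShG} would read
\[
 |\psi|^2=\lambda,\qquad \D\psi=\lambda\psi,
 \qquad\text{where }\lambda\coloneqq\rho\cosh(u)>\rho .
\]
Lemma~\ref{lem:length}, applied to $\psi/\sqrt\lambda$, would give a point where
$K(g)=\lambda^2>\rho^2$. This contradiction completes the proof of
Theorem~\ref{thm:main}. \qed

\section{A multiplicity result}\label{sec:mult}

To prove Theorem~\ref{thm:mult} we look for further critical points of $E$ on
\[
 \cN\coloneqq\{(u,\phi)\in\cH\mid F(u,\phi)=0,\ G(u,\phi)=1\},
 \qquad G(u,\phi)\coloneqq\|\phi\|_{L^2}^2 .
\]
The involution $\iota(u,\phi)=(u,-\phi)$ is an isometry which preserves $\cN$ and
$E$. We use it in a standard argument of Lusternik--Schnirelmann type,
cf.~\cite{Palais}. Note that $Q=1$ on $\cN$, and that at every $(u,\phi)\in\cN$
\begin{equation}\label{eq:radial}
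 \dd E[0,\phi]=\dd F[0,\phi]=0,\qquad \dd G[0,\phi]=2 .
\end{equation}

\begin{lemma}\label{lem:manifold}
The set $\cN$ is a closed smooth submanifold of $\cH$. Every critical value of
$E|_{\cN}$ is the action of a solution of \eqref{eq:SShG}.
\end{lemma}

\begin{proof}
On $\cN$ we have $u\ne0$ and $\phi\ne0$. Moreover $\dd F\neq0$ there, by
\eqref{eq:dF} if $f(u)\psi\ne\phi$ and by \eqref{eq:dF2} otherwise. So $\dd F$ and
$\dd G$ are linearly independent by \eqref{eq:radial}, and $\cN$ is a submanifold. At
a critical point we have $\dd E=a\dd F+b\dd G$ for some $a,b\in\R$. By
\eqref{eq:radial} we get $b=0$, so Lemma~\ref{lem:natural} applies.
\end{proof}

\begin{prop}\label{prop:PS}
The functional $E|_{\cN}$ satisfies the Palais--Smale condition.
\end{prop}

\begin{proof}
Let $z_n=(u_n,\phi_n)\in\cN$ be such that $E(u_n)$ is bounded and
$\dd E(u_n)-a_n\dd F(z_n)-b_n\dd G(z_n)\to0$ in $\cH^*$ for some $a_n,b_n\in\R$. By
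\eqref{eq:radial} we have $b_n\to0$, and thus
\begin{equation}\label{eq:PS}
 \dd E(u_n)-a_n\dd F(z_n)\to0\quad\text{in }\cH^* .
\end{equation}
By \eqref{eq:coercive} we may assume that $z_n\rightharpoonup z=(u,\phi)$.
Lemma~\ref{lem:cont} shows that $Q(z)=1$, so $u\ne0$ and $\phi\ne0$. It also shows
that $\psi_n\coloneqq R(f(u_n)\phi_n)$ converges in $L^3$ to
$\psi\coloneqq R(f(u)\phi)$. By Lemma~\ref{lem:exp}, \eqref{eq:dF} and H\"older's
inequality, $\dd E(u_n)$ and $\dd F(z_n)$ are bounded in $\cH^*$.

\smallskip
Step 1: convergence of $\phi_n$. By \eqref{eq:coercive} we have
$\liminf_n\dd E(u_n)[u_n]>0$, so \eqref{eq:PS} implies $\liminf_n|a_n|>0$. The spinor
component of \eqref{eq:PS} then gives $f(u_n)\psi_n-\phi_n\to0$ in $L^2$. Since
$f(u_n)\psi_n\to f(u)\psi$ in $L^2$, we conclude that $\phi_n\to\phi=f(u)\psi$ in
$L^2$.

\smallskip
Step 2: convergence of $u_n$. By Step~1 and \eqref{eq:dF} we have
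$\dd F(z_n)\to\dd F(z)$ in $\cH^*$, and $\dd F(z)\ne0$ by \eqref{eq:dF2}. Hence
\eqref{eq:PS} shows that $a_n$ is bounded. Testing \eqref{eq:PS} against $(u_n-u,0)$,
which tends weakly to zero, we get $\dd E(u_n)[u_n-u]\to0$. As
$\sinh(2u_n)(u_n-u)\to0$ in $L^1$, this means that
$\int_M g(\nabla u_n,\nabla u_n-\nabla u)\dv\to0$. Therefore $u_n\to u$ in $H^1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
By Lemma~\ref{lem:manifold}, it suffices to show that the critical values of
$E|_{\cN}$ are unbounded. Suppose that there is none in $[c,\infty)$, for some $c>0$.

\smallskip
Step 1: the sublevel set. Fix an orthonormal basis of $L^2(\Sigma M)$, and let
$P_k\phi\in\R^k$ consist of the first $k$ coordinates of $\phi$. We claim that, for
some $k$,
\begin{equation}\label{eq:Pk}
 P_k\phi\ne0\qquad\text{for all }(u,\phi)\in\cN\text{ with }E(u)\le c .
\end{equation}
Otherwise there are $(u_k,\phi_k)\in\cN$ with $u_k$ bounded in $H^1(M)$ and
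$P_k\phi_k=0$. Then $\phi_k\rightharpoonup0$, and Lemma~\ref{lem:cont} gives
$Q(u_k,\phi_k)\to0$ along a subsequence. This contradicts $Q=1$ on $\cN$.

\smallskip
Step 2: a $k$-sphere in $\cN$. Let $S$ be the $L^2$ unit sphere in the span of $k+1$
orthonormal eigenspinors with eigenvalues larger than $\rho$. For $\phi\in S$ we have
$\int_M\Ab{R\phi,\phi}\dv>0$. So there is a unique constant $t(\phi)>0$ with
\[
 Q(t(\phi),\phi)=f(t(\phi))^2\int_M\Ab{R\phi,\phi}\dv=1 .
\]
The map $h\colon S\to\cN$, $h(\phi)=(t(\phi),\phi)$, is continuous and satisfies
$h(-\phi)=\iota h(\phi)$. Put $m=\max_S E\circ h$.

\smallskip
Step 3: deformation. Let $\Phi_\tau$ be the negative gradient flow of $E|_{\cN}$,
which commutes with $\iota$. As $E\ge0$, a trajectory starting at $z$ has length at
most $\sqrt{\tau E(z)}$ up to time $\tau$. Since $\cN$ is closed, the flow exists for
all $\tau\ge0$. By Proposition~\ref{prop:PS}, the gradient has norm at least some
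$\delta>0$ on $\cN\cap\{c\le E\le m\}$. Hence $E\le c$ on $\Phi_T(h(S))$ for
$T=m/\delta^2$.

Applying $P_k$ to the spinor component of $\Phi_T\circ h$, we obtain a continuous odd
map from the $k$-sphere $S$ to $\R^k$. By \eqref{eq:Pk} this map has no zero, which
contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{rmk}
The second solution in~\cite{JMW} comes from the symmetry $u\mapsto-u$, which calls
for test functions that change sign and leads to sweepouts of $M$. Here the symmetry
acts on the spinor, and so constant scalar components suffice to build test spheres
of every dimension.
\end{rmk}

\end{document}
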